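\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Periodic billiard orbits in normed spaces]{Periodic billiard orbits in normed spaces:\\ counterexamples to the Finsler version of\\ Ivrii's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth bounded domains in $\R^n$, for every $n\geq 2$, whose billiard with respect to a norm has an open set of periodic orbits. The norm can be taken arbitrarily $C^\infty$ close to the Euclidean one. The construction combines cycloidal mirrors with the vector Snell law for anisotropic media.
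\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Light rays inside a cavity with mirrored walls form a billiard, and the periodic rays influence the distribution of its eigenfrequencies. Ivrii \cite{Iv} proved the two-term Weyl law for the Laplacian assuming that the periodic rays have measure zero, and conjectured that this assumption holds in every smooth bounded Euclidean domain. The same hypothesis, for the billiard of the principal symbol, appears in the theory of general elliptic operators \cite{SV}. In a homogeneous anisotropic medium the rays are still straight, but the wave fronts are the spheres of a norm, and one obtains the Minkowski billiards of Gutkin and Tabachnikov \cite{GT}. Call a norm \emph{regular} if its unit sphere is smooth and has positive curvature. The Finsler version of Ivrii's conjecture asks whether, for every regular norm and every smooth bounded domain, the periodic orbits have measure zero.

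In this paper we show that the answer is negative in every dimension. More precisely, we prove the following.
\begin{enumerate}
\item[(a)] There are a regular norm on $\R^2$ and an explicit smooth convex table with an open set of orbits of least period $12$ (Theorem \ref{thm:plane}).
\item[(b)] For every $n\geq2$, the Euclidean norm of $\R^n$ is a $C^\infty$ limit of regular norms each admitting a smooth bounded domain with an open set of periodic orbits (Theorem \ref{thm:periodic}). Such norms are $C^2$ dense among all regular norms (Corollary \ref{cor:dense}).
\item[(c)] For norms equally close to the Euclidean one, there are smooth mirror bodies invisible for an open set of rays (Theorem \ref{thm:invisible}). Thus the Finsler version of Plakhov's invisibility conjecture \cite{Pl} is also false.
\end{enumerate}
By (b), no proof of Ivrii's conjecture can rest only on properties of the Euclidean norm that persist under small smooth perturbations.

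Our starting point is the vector Snell law of Guti\'errez, Huang and Mawi \cite{GHM}, see also \cite{CH,GT} for reflection. It says that at an interface the momentum of a ray moves along the normal direction from one point of a dual unit sphere to another. In \cite{GHM} the norms are given and the law is used to design an interface. We use it to design a small piece of the norm, so that a pair of flat mirrors introduces a prescribed delay depending only on the direction of the ray. One function of the direction is in general far too little to make all nearby rays close up. The main point is an identity for cycloidal mirrors, by which their entire aberration is a delay of this type.

Let us compare with earlier work. In the Euclidean case the conjecture holds for period three \cite{Ry,Vo}, for period four in the plane \cite{GK}, for generic domains \cite{PS}, and for analytic strongly convex domains \cite{SV}. In the opposite direction, Callis \cite{Ca} found periodic orbits whose return map agrees with the identity to any given finite order. Open sets of periodic orbits were known on the round sphere \cite{BKNZ}, for projective billiards \cite{Fi,Go}, for symplectic billiards in polygons \cite{AT}, and for compositions in which inverses of reflections are allowed \cite{BFG,Gl1}. None of these is a billiard of a regular norm, and we know of no earlier example of that kind. Our planar table is an exact version of the confocal resonator \cite{BG}, which is periodic in the paraxial approximation. We do not settle the Euclidean conjecture. Also, our tables contain flat pieces, they are convex only in (a), and our norms are not analytic.

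Sections \ref{sec:prelim} and \ref{sec:law} fix the notation and describe systems of flat mirrors. The planar example is in Section \ref{sec:plane}. In Section \ref{sec:afocal} we produce prescribed delays with small perturbations of the norm, and in Section \ref{sec:imaging} we combine them with cycloidal cylinders to prove (b). Section \ref{sec:invisibility} deals with invisibility.

\section{Preliminaries on norms and rays}\label{sec:prelim}

Let $N$ be a regular norm on $\R^n$; equivalently, $N^2$ is smooth and has positive definite Hessian away from the origin. The dual norm $N^*$ is also regular. Write $\Sigma$ and $\Sigma^*$ for the unit spheres of $N$ and $N^*$. The map $v=\nabla N^*:\Sigma^*\to\Sigma$ is a diffeomorphism with inverse $\nabla N$, the vector $v(p)$ is an outer normal to $\Sigma^*$ at $p$, and
\begin{equation}\label{eq:dual}
v(p)\cdot p=1,\qquad v(p)\cdot q<1\quad\text{for } q\in\Sigma^*,\ q\neq p;
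\end{equation}
see \cite[Section 2]{GHM}. We compare norms through their restrictions to $S^{n-1}$. Regularity is an open condition in $C^2$. Since the gradients of $N^2/2$ and $(N^*)^2/2$ are inverse maps, $N$ depends continuously on $N^*$ in $C^k$ for each $k\geq2$.

Fix a regular norm $N_0$. For an even function $\Phi\in C^\infty(S^{n-1})$ that is small in $C^2$, define the regular norm $N_\Phi$ by
\[
N_\Phi^*(p)=\frac{N_0^*(p)}{1+\Phi(p/|p|)}.
\]
On an open cone where $N_0=|\cdot|$ we also have $N_0^*=|\cdot|$. There the dual sphere of $N_\Phi$ is the radial graph $\{(1+\Phi(\omega))\,\omega\}$.

\begin{lemma}\label{lm:extension}
Let $U\subset S^{n-1}$ be an open neighborhood of $b$ disjoint from $-U$, and let $k\geq2$, $\epsilon>0$. Every smooth germ $\varphi$ at $b$ with sufficiently small $k$-jet coincides near $b$ with an even function $\Phi\in C_c^\infty(U\cup-U)$ satisfying $\|\Phi\|_{C^k}<\epsilon$.
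\end{lemma}

\begin{proof}
In a chart, split $\varphi$ into its Taylor polynomial of degree $k$ and a remainder. Multiply the polynomial by a fixed cutoff; the $C^k$ norm of the product is controlled by the $k$-jet. Multiply the remainder by a cutoff at scale $\tau$; the $C^k$ norm of the product is $O(\tau)$. Take $\tau$ small, add the two products, and extend evenly.
\end{proof}

A \emph{ray} with \emph{momentum} $p\in\Sigma^*$ is a line $X+\R\,v(p)$ oriented by $v(p)$. Given a reference point $P$, we attach to the ray the covector
\[
\alpha_P=(X-P)\cdot dp\in T_p^*\Sigma^*.
\]
Since $v(p)$ is normal to $\Sigma^*$, this does not depend on the point $X$ of the ray, and $(p,\alpha_P)$ determines the ray. We also regard $\alpha_P$ as a $1$-form on the space of rays. Changing the reference point gives
\begin{equation}\label{eq:reference}
\alpha_Q=\alpha_P-(Q-P)\cdot dp.
\end{equation}

\section{The reflection law and mirror systems}\label{sec:law}

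Suppose a ray with momentum $p$ strikes a mirror transversally at a point $X$ where the normal is $\nu$. By Fermat's principle the outgoing momentum $p'\in\Sigma^*$ satisfies
\begin{equation}\label{eq:law}
p'-p\parallel\nu,\qquad p'\neq p.
\end{equation}
This is the Snell law of \cite[Section 3]{GHM} with the same norm on both sides, where we select the root that returns to the original side. Thus $p'$ is the second point where the line $p+\R\nu$ meets $\Sigma^*$. Conversely, if $p\ne p'$ lie on $\Sigma^*$, then a mirror normal to $p-p'$ reflects $p$ into $p'$, because $v(p)\cdot(p-p')>0>v(p')\cdot(p-p')$ by \eqref{eq:dual}. The reflection of nearby rays depends only on the germs of $\Sigma^*$ at $p$ and $p'$. Since $\Sigma^*=-\Sigma^*$, the reverse of a trajectory is a trajectory.

The \emph{billiard} in a smooth bounded domain $K$ is the map defined by \eqref{eq:law} on the pairs $(X,p)$ with $X\in\partial K$ and $v(p)$ pointing into $K$. It is invariant under a simultaneous linear change of the domain and the norm.

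As the ray varies, $X$ moves along the mirror, so $(p-p')\cdot dX=0$. Hence, for any reference point $Y$, the forms of the incoming and outgoing rays satisfy
\begin{equation}\label{eq:W}
\alpha_Y-\alpha'_Y=dW,\qquad W=(X-Y)\cdot(p-p').
\end{equation}
The function $W$ is Hamilton's angle characteristic \cite[Chapter IV]{BW}; see \cite{BM} for its use in billiards.

\begin{definition}
A \emph{mirror system} from $P$ to $Q$ consists of:
\begin{enumerate}
\item[(i)] momenta $b_0,\dots,b_M\in\Sigma^*$ with $b_{i-1}\neq b_i$;
\item[(ii)] a polygonal line $P=Y_0,Y_1,\dots,Y_{M+1}=Q$, called the \emph{axis}, with $Y_{i+1}-Y_i=\ell_i\,v(b_i)$ and $\ell_i>0$;
\item[(iii)] for $1\leq i\leq M$, a germ at $Y_i$ of a smooth hypersurface normal at $Y_i$ to $b_{i-1}-b_i$.
\end{enumerate}
A ray $(p,\alpha_P)$ close to the first side of the axis is reflected by these mirrors in order, and leaves as a ray $(p',\alpha'_Q)$. The system is \emph{afocal with data} $(F,g)$ if
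\[
p'=F(p),\qquad \alpha_Q'=\alpha_P+dg,
\]
where $F$ is a germ of a diffeomorphism and $g=g(p)$ is a germ of a function with $g(b_0)=0$.
\end{definition}

Applying this to the axis gives $dg(b_0)=0$. Dilating an afocal system by $\theta>0$ changes its data to $(F,\theta g)$. If the last momentum of one system is the first momentum of another, we can translate the second so that it starts where the first ends. The data of the concatenation are
\begin{equation}\label{eq:concat}
(F_2\circ F_1,\ g_1+g_2\circ F_1).
\end{equation}

\subsection{Flat mirrors}

\begin{lemma}\label{lm:flat}
In a system of flat mirrors, the momentum after the $i$-th reflection is a function $q_i(p)$ of the initial momentum $q_0(p)=p$ alone. The system is afocal with
\[
F=q_M,\qquad g(p)=\sum_{i=0}^M\ell_i\,\bigl(1-v(b_i)\cdot q_i(p)\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:law}, as the normals are constant. For the $i$-th mirror and $Y=Y_i$ we have $W=0$ in \eqref{eq:W}. Moving the reference point from $Y_i$ to $Y_{i+1}$ adds $-\ell_i\,v(b_i)\cdot dq_i$, by \eqref{eq:reference}.
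\end{proof}

From now on $e=e_n$, and $\mathcal G$ is the space of smooth germs $g$ at $e\in S^{n-1}$ with $g(e)=0$ and $dg(e)=0$. We put
\[
g_0(p)=1-e\cdot p.
\]
A \emph{periscope} is a system of two parallel flat mirrors with momenta $e,b,e$.

\begin{lemma}\label{lm:periscope}
Let $b\neq e$ be a unit vector, $R$ the orthogonal reflection exchanging $e$ and $b$, and $r\in\mathcal G$. Suppose that $\Sigma^*$ coincides with $S^{n-1}$ near $e$, and is parametrized near $b$ by
\begin{equation}\label{eq:q}
q(p)=Rp+r(p)\,\frac{e-b}{1-e\cdot b},\qquad p\in S^{n-1}\text{ near }e.
\end{equation}
Then $v(b)=b$, and the periscope with momenta $e,b,e$ has data
\[
\bigl(\id,\ (\ell_0+\ell_1+\ell_2)\,g_0+\ell_1r\bigr).
\]
\end{lemma}

\begin{proof}
The surface \eqref{eq:q} is tangent to $S^{n-1}$ at $b$, so $v(b)=b$. Since $q(p)-p\parallel e-b$, the successive momenta are $p,q(p),p$. Moreover $1-b\cdot q(p)=g_0(p)+r(p)$. Now apply Lemma \ref{lm:flat}.
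\end{proof}

The surface \eqref{eq:q} is the radial graph of the germ $\varphi=|q|\circ(q/|q|)^{-1}-1$. The $k$-jet of $\varphi$ depends continuously on that of $r$ and vanishes with it. Thus Lemma \ref{lm:extension} provides a norm containing this surface whenever the $k$-jet of $r$ is small.

\section{Cycloidal mirrors and a convex table in the plane}\label{sec:plane}

In this section $n=2$ and $N_0=|\cdot|$. We describe rays close to the vertical by their momenta: $(\sin\sigma,\cos\sigma)$ for upward rays and $(\sin\sigma,-\cos\sigma)$ for downward rays. In both cases we write $\alpha=s\,d\sigma$. Consider the arc of cycloid
\begin{equation}\label{eq:cycloid}
X(\psi)=(2\psi+\sin2\psi,\ \cos2\psi-1),\qquad |\psi|\text{ small},
\end{equation}
and take its vertex $X(0)=0$ as reference point. Its normal is $(\sin\psi,\cos\psi)$. So an upward ray $(\sigma,s)$ striking it at $X(\psi)$ becomes a downward ray $(\sigma',s')$ with $\sigma'=\sigma-2\psi$, and
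\begin{align*}
s&=X_1\cos\sigma-X_2\sin\sigma=(\sigma-\sigma')\cos\sigma+\sin\sigma-\sin\sigma',\\
s'&=X_1\cos\sigma'+X_2\sin\sigma'=(\sigma-\sigma')\cos\sigma'+\sin\sigma-\sin\sigma'.
\end{align*}
Setting $B(\sigma)=\sigma\sin\sigma$ and $E(\sigma,\tau)=\sin\tau+\tau\cos\sigma$, we obtain
\begin{equation}\label{eq:identity}
s=B'(\sigma)-E(\sigma,\sigma'),\qquad s'=-B'(\sigma')+E(\sigma',\sigma).
\end{equation}
The function $E$ is odd in its second variable. The remaining terms depend on a single direction, and a periscope can cancel them.

\begin{theorem}\label{thm:plane}
There is a bounded convex domain $K\subset\R^2$ with $C^\infty$ boundary having the following property. For every $\epsilon>0$ there is a regular norm $N$, within $\epsilon$ of the Euclidean norm in $C^3$, such that the billiard in $K$ has a nonempty open set of orbits of least period $12$.
\end{theorem}

\begin{proof}
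The points
\[
P=(-1,-1),\qquad Y_1=(-1,0),\qquad Y_2=(1,0),\qquad Q=(1,1)
\]
are the midpoints of the sides of the parallelogram $\{|X_2|<1,\ |X_2-X_1|<1\}$. Replace the upper side by a short arc $Q+X(\psi)$ of \eqref{eq:cycloid}, continued by its tangent lines. Replace the lower side by the image of this curve under $X\mapsto -X$. Then smooth the corners and the junctions, preserving convexity and leaving the boundary unchanged near the four points. This is the table $K$.

Let $b=(1,0)$ and
\[
r(\sigma)=\sigma\sin\sigma-2(1-\cos\sigma)=O(\sigma^4).
\]
By Lemma \ref{lm:extension} with $k=3$, there is a regular norm, as close to $|\cdot|$ in $C^3$ as we wish, whose dual sphere is the unit circle near $\pm e$ and is given by \eqref{eq:q} near $b$. Explicitly, $q(\sigma)=(\cos\sigma-r(\sigma),\ \sin\sigma+r(\sigma))$.

The line $PY_1Y_2Q$ is the axis of a periscope formed by the two flat sides of $K$, with lengths $1,2,1$. By Lemma \ref{lm:periscope} its data are $(\id,g)$, with
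\[
g(\sigma)=4(1-\cos\sigma)+2r(\sigma)=2B(\sigma).
\]
So a ray leaving the lower cycloid as $(\sigma,s)$, referred to $P$, arrives at the upper one as $(\sigma,s+2B'(\sigma))$, referred to $Q$. For a downward ray with angle $\sigma$, the momenta are the negatives of those of the upward ray with angle $-\sigma$. Since $B$ is even, Lemma \ref{lm:flat} gives the same formula from $Q$ to $P$. The lower cycloid is also a translate of the mirror image of \eqref{eq:cycloid} in a horizontal line, so \eqref{eq:identity} holds at $P$ with the upward and downward rays exchanged.

Follow a ray close to the axis, and let $\sigma_j$ be its angle after the $j$-th reflection in a cycloid. By \eqref{eq:identity} it leaves that cycloid with
\begin{equation}\label{eq:sj}
s_j=-B'(\sigma_j)+E(\sigma_j,\sigma_{j-1}).
\end{equation}
At the next cycloid we have $s_j+2B'(\sigma_j)=B'(\sigma_j)-E(\sigma_j,\sigma_{j+1})$. Therefore
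\[
E(\sigma_j,\sigma_{j-1})+E(\sigma_j,\sigma_{j+1})=0.
\]
Near the origin $E$ is odd and strictly increasing in its second variable, so $\sigma_{j+1}=-\sigma_{j-1}$. By \eqref{eq:sj}, $(\sigma_{j+2},s_{j+2})=-(\sigma_j,s_j)$.

Thus the return map to the lower cycloid, which takes six reflections, is $-\id$ near the axis. Every nearby orbit other than the axis has least period $12$.
\end{proof}

\begin{remark}
The periscope can be replaced by refraction in the sense of \cite{GHM}. Put the two cycloids in vacuum, with their vertices on a vertical line at distance $4$. Insert between them a horizontal plate of thickness $2$, made of a medium whose dual sphere contains the arcs $\pm(\sin\sigma,\cos\sigma-r(\sigma))$. The proof of Lemma \ref{lm:flat} applies to flat interfaces and again gives $g=2B$. Hence every ray near the axis closes up after four reflections.
\end{remark}

\section{Afocal systems for norms close to a given one}\label{sec:afocal}

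Let $n\geq2$. We assume that the regular norm $N_0$ equals $|\cdot|$ on the cone over an open cap $\mathcal C\subset S^{n-1}$, centered at $e$ and contained in the open upper hemisphere. Fix $\beta\in(0,\pi/2)$ so small that
\[
\mathcal E=\{e\}\cup\{\cos\beta\;e\pm\sin\beta\;e_j:1\leq j\leq n-1\}\subset\mathcal C.
\]
Hessians of germs in $\mathcal G$ are computed at $e$ in the coordinates $\xi=(p_1,\dots,p_{n-1})$. In particular $g_0$ has Hessian $I$.

\begin{definition}\label{def:realizable}
A germ $g\in\mathcal G$ is \emph{realizable} if, for every nonempty open set $U\subset\mathcal C\setminus\mathcal E$, every $k\geq2$ and every $\epsilon>0$, there exist:
\begin{enumerate}
\item[(i)] an even $\Phi\in C_c^\infty(U\cup-U)$ with $\|\Phi\|_{C^k}<\epsilon$ and $N_\Phi$ regular;
\item[(ii)] a mirror system for $N_\Phi$, afocal with data $(\id,g)$, such that $b_0=b_M=e$, all $b_i$ lie in $U\cup\mathcal E$, and $\Phi$ and $d\Phi$ vanish at every $b_i$.
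\end{enumerate}
\end{definition}

In such a system $v(b_i)=b_i\in\mathcal C$, so the height $X_n$ increases strictly along the axis.

\begin{lemma}\label{lm:cone}
Sums and positive multiples of realizable germs are realizable.
\end{lemma}

\begin{proof}
For multiples, dilate the system. For a sum, realize the two germs using disjoint open sets $U_1,U_2\subset U$ and sufficiently small $\Phi_1,\Phi_2$. Each $\Phi_i$ vanishes near the momenta of the other system. So both systems keep their data for $N_{\Phi_1+\Phi_2}$, and we concatenate them.
\end{proof}

A single periscope realizes only germs whose $k$-jet is close to a multiple of that of $g_0$. To remove this restriction we reparametrize the momenta by a long sequence of reflections, each disturbed very little by the norm. A similar use of many reflections to approximate a flow, with deformed mirrors in place of a deformed norm, appears in \cite{Gl2}.

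\begin{lemma}\label{lm:positive}
Every $g\in\mathcal G$ with Hessian $\eta I$, $\eta>0$, is realizable.
\end{lemma}

\begin{proof}
We may assume $\eta=1$. Fix $U,k,\epsilon$. By Taylor's formula $g=\frac12|A(\xi)^{1/2}\xi|^2$ with $A$ smooth and symmetric and $A(0)=I$, and the same is true of $g_0$. Hence
\[
g=g_0\circ G
\]
for a germ of a diffeomorphism $G$ with $G(e)=e$ and $DG(e)=I$. The $k$-jets of such germs form a unipotent Lie group $\mathcal J$, whose exponential map is onto. So there is a vector field $V=O(|\xi|^2)$ whose time-one flow has the same $k$-jet as $G$.

\emph{Step 1: a loop of momenta.} Take a $2$-plane $\Pi\ni e$ meeting $U$, and distinct points $b,c,c'\in U\cap\Pi$. Consider a system of flat mirrors with momenta $e,b,c,c',e$. Let $R_1,\dots,R_4$ be the orthogonal reflections in the directions of its normals. The product $R_4R_3R_2R_1$ is the identity on $\Pi^\perp$ and is a rotation of $\Pi$ fixing $e$. Hence it is the identity.

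Given $\varphi\in\mathcal G$, replace the sphere near $b$ by the radial graph of $t\,\varphi\circ R_1$, and let $F_t$ be the resulting map of momenta. This graph is tangent to the sphere at $b$, so $F_t(e)=e$ and $DF_t(e)=I$. Put $\nu_1=e-b$, $\nu_2=b-c$ and $\omega=R_1p$. After the first mirror the momentum is
\[
q=\omega+t\,\varphi(p)\,\frac{\nu_1}{\nu_1\cdot\omega}+O(t^2).
\]
The line $q+\R\nu_2$ meets $S^{n-1}$ near $b$ at the point
\[
\omega^*=\omega+t\,\varphi(p)\left(\frac{\nu_1}{\nu_1\cdot\omega}-\frac{\nu_2}{\nu_2\cdot\omega}\right)+O(t^2).
\]
After the second mirror the momentum is $R_2\omega^*$, and therefore $F_t(p)=R_4R_3R_2\omega^*=R_1\omega^*$. We conclude that
\begin{equation}\label{eq:loop}
F_t(p)=p+t\,\varphi(p)\,Z(p)+O(t^2),
\end{equation}
with $F_t(p)$ smooth in $(t,p)$ and $Z$ a vector field independent of $\varphi$. Since $\nu_1$ and $\nu_2$ are not parallel, $Z(e)$ is a nonzero vector of $\Pi\cap e^\perp$. The loop with momenta $e,c',c,b,e$ has the map $F_t^{-1}$.

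\emph{Step 2: approximation of $G$.} As $U$ is open, we can choose $n-1$ such loops, with points $b^i,c^i,c'^i$, whose vectors $Z_1(e),\dots,Z_{n-1}(e)$ are linearly independent. Choose one more point $b^0\in U$, different from all these. Fix pairwise disjoint neighborhoods $U_i\subset U$ of $b^i$, $0\le i\le n-1$, containing none of the points $c^j,c'^j$.

Write $V=\sum_i\varphi_iZ_i$ with $\varphi_i\in\mathcal G$, and use $\varphi_i$ in the $i$-th loop. By \eqref{eq:loop}, the concatenation of the $n-1$ loops has a map $H_t=\id+tV+O(t^2)$. Its $k$-jet is a smooth curve in $\mathcal J$ with initial velocity the $k$-jet of $V$. Hence the $k$-jets of
\[
G_m=(H_{1/m})^m
\]
converge to the $k$-jet of $G$ as $m\to\infty$.

Take $t=1/m$. Repeating the concatenation $m$ times, with all side lengths equal to one, gives by Lemma \ref{lm:flat} an afocal system with data $(G_m,\gamma_m)$, $\gamma_m\in\mathcal G$. Taking all its momenta in the opposite order gives a system with data $(G_m^{-1},\gamma_m')$, $\gamma'_m\in\mathcal G$. Whatever the value of $m$, these systems use the same $n-1$ perturbed germs, at the points $b^1,\dots,b^{n-1}$.

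\emph{Step 3: exact correction.} Dilate both systems by $\theta>0$. Insert between them a periscope as in Lemma \ref{lm:periscope}, with middle momentum $b^0$, lengths $\theta,1,\theta$, and a germ $r\in\mathcal G$. By \eqref{eq:concat}, the whole system has data
\[
\Bigl(\id,\ \theta\gamma_m+\bigl((1+2\theta)g_0+r+\theta\gamma'_m\bigr)\circ G_m\Bigr).
\]
The second entry is exactly $g$ if we choose
\[
r=(g-\theta\gamma_m)\circ G_m^{-1}-\theta\gamma_m'-(1+2\theta)g_0\in\mathcal G.
\]
As $\theta\to0$, the $k$-jet of $r$ tends to that of $g\circ G_m^{-1}-g_0$, which tends to zero as $m\to\infty$. So, taking first $m$ large and then $\theta$ small, the $k$-jets of $r$ and of the germs $\varphi_i/m$ are as small as we wish. Lemma \ref{lm:extension}, applied in each of the fixed sets $U_0,\dots,U_{n-1}$, gives the required $\Phi$.
\end{proof}

\section{Perfect imaging and periodic orbits in $\R^n$}\label{sec:imaging}

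We keep the assumptions of Section \ref{sec:afocal}. By Lemma \ref{lm:flat} and \eqref{eq:dual}, flat mirrors produce only nonnegative germs $g$. We now use two cycloidal cylinders to reverse the sign of one eigenvalue of the Hessian. Let $\mathcal A$ be the set of diagonal matrices $D$ such that \emph{every} germ in $\mathcal G$ with Hessian $D$ is realizable. By Lemmas \ref{lm:cone} and \ref{lm:positive}, $\mathcal A$ is a convex cone containing $I$.

\begin{lemma}\label{lm:flip}
Let $D=\mathrm{diag}(\lambda_1,\dots,\lambda_{n-1})\in\mathcal A$ with $\lambda_j>0$, and let $D'$ be obtained from $D$ by replacing $\lambda_j$ with $-\lambda_j$. Then $D'+\eta I\in\mathcal A$ for all $\eta>0$.
\end{lemma}

\begin{proof}
Write unit momenta as
\[
p=\rho\,(\sin\omega\;e_j+\cos\omega\;e)+\zeta,\qquad \zeta\perp e_j,e,\qquad \rho=\sqrt{1-|\zeta|^2}.
\]
Define $a>0$ by $2a(1-\cos\beta)=\lambda_j$, and set
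\[
f(\zeta)=\frac12\sum_{i\neq j}\lambda_i\zeta_i^2,\qquad
\Lambda(\omega)=(\omega-\beta+\sin\beta)\sin\omega-(1+\cos\beta)(1-\cos\omega).
\]
Direct differentiation gives
\begin{equation}\label{eq:Lambda}
\Lambda(0)=\Lambda(\beta)=\Lambda'(\beta)=0,\qquad \Lambda''(0)=1-\cos\beta=-\Lambda''(\beta).
\end{equation}
Hence the germ
\[
g=a\rho\,\bigl(\Lambda(\omega)+\Lambda(-\omega)\bigr)+f(\zeta)
\]
belongs to $\mathcal G$ and has Hessian $D$. Given $U,k,\epsilon$, take $\Phi$ and a system from $P$ to $Q$ realizing $g$. We add mirrors at both ends. They use only momenta near $\mathcal E$, where the reflection law is Euclidean.

At $P$ we place the cylinder, with generators orthogonal to $e_j$ and $e$, over the cycloid $P+X(\vartheta)$, where
\[
X(\vartheta)=a(\sin\vartheta-\vartheta+\beta-\sin\beta)\,e_j+a(\cos\vartheta-\cos\beta)\,e,\qquad \vartheta\text{ near }\beta.
\]
We have $X(\beta)=0$ and $X'(\vartheta)=-2a\sin\frac\vartheta2\,(\sin\frac\vartheta2\,e_j+\cos\frac\vartheta2\,e)\ne0$. So this mirror preserves $\zeta$ and changes an angle $\omega$ near $\beta$ into $\omega'=\vartheta-\omega$ near $0$. Substituting $\vartheta=\omega+\omega'$ in \eqref{eq:W}, with $Y=P$, we find
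\[
W_1(\omega,\omega',\zeta)=a\rho\,\bigl(\Lambda(\omega')-\Lambda(\omega)+\omega\sin\omega'-\omega'\sin\omega\bigr).
\]
At $Q$ we place the image of this cylinder under $X_n\mapsto-X_n$, translated so that the point $\vartheta=\beta$ lies at $Q$. It changes $\omega'$ into $\omega''=-\vartheta-\omega'$, which is near $-\beta$. Its characteristic with respect to $Q$ is $W_1(-\omega'',-\omega',\zeta)$, that is,
\[
W_2(\omega',\omega'',\zeta)=a\rho\,\bigl(\Lambda(-\omega')-\Lambda(-\omega'')+\omega''\sin\omega'-\omega'\sin\omega''\bigr).
\]

The variables $\omega,\omega',\zeta$, together with the position along the generators, are coordinates on the rays striking the first cylinder. So by \eqref{eq:W} the coefficient of $d\omega'$ in $\alpha_P$, for the ray leaving this cylinder, is $-\partial_{\omega'}W_1$. In the same way, the coefficient of $d\omega'$ in $\alpha_Q$, for the ray arriving at the second cylinder, is $\partial_{\omega'}W_2$. The system between them preserves the momentum and adds $dg$. Therefore $\partial_{\omega'}\mathcal W=0$, where
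\begin{align*}
\mathcal W&=W_1+W_2-g(\omega',\zeta)\\
&=a\rho\,\bigl((\omega+\omega'')\sin\omega'-\omega'(\sin\omega+\sin\omega'')-\Lambda(\omega)-\Lambda(-\omega'')\bigr)-f(\zeta).
\end{align*}
This equation reads
\[
(\omega+\omega'')\cos\omega'=\sin\omega+\sin\omega''.
\]
It is satisfied by $\omega''=-\omega$. This is the only solution near $(\omega,\omega',\omega'')=(\beta,0,-\beta)$, because the derivative in $\omega''$ of the difference of the two sides equals $1-\cos\beta\neq0$ there. Consequently $\mathcal W=-2a\rho\Lambda(\omega)-f(\zeta)$ on the space of rays. By \eqref{eq:W}, the ray leaving the second cylinder is related to the ray arriving at the first by
\[
\omega''=-\omega,\qquad \alpha''_Q=\alpha_P-d\mathcal W=\alpha_P+d\bigl(2a\rho\Lambda(\omega)+f(\zeta)\bigr).
\]

Next we add a flat mirror at each end to restore the axial momentum $e$. The first changes an angle $\sigma$ near $0$ into $\omega=\beta-\sigma$. The last changes $\omega''$ into $-\beta-\omega''=-\sigma$. Give length $\theta>0$ to each of the four new sides. By Lemma \ref{lm:flat}, the resulting system is afocal with data $(S,h)$, where $S$ changes the sign of $\xi_j$ and
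\[
h=2a\rho\,\Lambda(\beta-\sigma)+f(\zeta)+4\theta g_0.
\]
By \eqref{eq:Lambda}, $h\in\mathcal G$ has Hessian $D'+4\theta I$. Two copies of this system, dilated by $1/2$ and concatenated, have data $(\id,\bar h)$ with $\bar h=(h+h\circ S)/2$. The germ $\bar h$ has the same Hessian as $h$ and does not depend on $U,k,\epsilon$. Hence it is realizable.

Finally take $4\theta<\eta$. If $g_1\in\mathcal G$ has Hessian $D'+\eta I$, then $g_1-\bar h$ has Hessian $(\eta-4\theta)I$. So $g_1$ is realizable by Lemmas \ref{lm:positive} and \ref{lm:cone}.
\end{proof}

We can now build a system without any aberration.

\begin{theorem}\label{thm:imaging}
The germ $g=0$ is realizable. In particular, for all $k$ and $\epsilon$ there are $\Phi$ with $\|\Phi\|_{C^k}<\epsilon$ and a mirror system for $N_\Phi$, from $P$ to $Q$, that sends every ray near its axis to the translate of that ray by $Q-P$.
\end{theorem}

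\begin{proof}
Start from $I\in\mathcal A$ and apply Lemma \ref{lm:flip}, with small $\eta$, successively to the indices in any subset of $\{1,\dots,n-1\}$. This shows that the closure of $\mathcal A$ contains all the matrices $\mathrm{diag}(\pm1,\dots,\pm1)$. Since $\mathcal A$ is a convex cone, it is dense in the space of diagonal matrices. A dense convex subset of a finite dimensional vector space is the whole space, so $0\in\mathcal A$. The data $(\id,0)$ mean that $p'=p$ and $\alpha'_Q=\alpha_P$, which is the last assertion.
\end{proof}

\begin{theorem}\label{thm:periodic}
Let $n\geq2$, and let $N_0$ be the Euclidean norm of $\R^n$ or, more generally, a regular norm that agrees with an inner product norm on some nonempty open cone. For every $k\geq2$ and $\epsilon>0$ there are a regular norm $N$ with $\|N-N_0\|_{C^k(S^{n-1})}<\epsilon$, and a bounded connected domain $K$ with $C^\infty$ boundary, such that the billiard in $K$ for the norm $N$ has a nonempty open set of periodic orbits.
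\end{theorem}

\begin{proof}
After a linear change of coordinates, $N_0$ satisfies the assumptions of Section \ref{sec:afocal}. Take $N=N_\Phi$ and the system given by Theorem \ref{thm:imaging}, with $\Phi$ small enough in $C^k$. Let $Y_0=P,\dots,Y_{M+1}=Q$ be its axis. Add flat mirrors orthogonal to $e$ at $P$ and $Q$.

Since $X_n$ increases strictly along the axis, no vertex lies on a side not adjacent to it. At each vertex the adjacent sides are transversal to the mirror and lie on the same side of it. So we can choose small disjoint sets $O_0,\dots,O_{M+1}$, each diffeomorphic to a closed ball, such that $\partial O_i$ coincides near $Y_i$ with the mirror and $O_i$ meets the axis only at $Y_i$. Let $K$ be a large open ball containing the axis and all the $O_i$, with the $O_i$ removed. Billiard orbits in $K$ starting close enough to the axis strike only our mirrors, in the prescribed order.

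Consider a ray leaving $P+x$, with $x\perp e$ small, with momentum $(\xi,p_n)$ close to $e$. By Theorem \ref{thm:imaging} it arrives at $Q+x$ with the same momentum, and there it is reflected into $(\xi,-p_n)$. The reverse of the reflected ray passes through $Q+x$ with momentum $(-\xi,p_n)$. It is therefore the image under the system of the ray through $P+x$ with momentum $(-\xi,p_n)$. By reversibility, our ray returns to $P+x$ with momentum $(\xi,-p_n)$, and is reflected into $(\xi,p_n)$. Thus the $(2M+2)$-th iterate of the billiard map is the identity on an open set.
\end{proof}

\begin{corollary}\label{cor:dense}
For $n\geq2$, the regular norms that admit a smooth bounded domain with an open set of periodic orbits are $C^2$ dense among all regular norms on $\R^n$.
\end{corollary}

\begin{proof}
Let $N_1$ be regular. Choose linear coordinates in which $N_1(e)=1$ and the Hessian of $N_1^2/2$ at $e$ is the identity. By homogeneity, $N_1(x)-1=O(|x-e|^3)$ on $S^{n-1}$. Let $\chi_\tau$ be an even cutoff at scale $\tau$ on $S^{n-1}$, equal to one near $\pm e$. Define $N_0=N_1-\chi_\tau(N_1-1)$ on $S^{n-1}$ and extend it homogeneously. Then $\|N_0-N_1\|_{C^2}=O(\tau)$. For small $\tau$, $N_0$ is a regular norm that is Euclidean on a cone about $e$, and Theorem \ref{thm:periodic} applies to it.
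\end{proof}

\section{Connection with invisibility}\label{sec:invisibility}

A mirror body is \emph{invisible} for a ray if the ray strikes the body and, after finitely many reflections, leaves along its original oriented line. In the Euclidean case there are bodies invisible for all rays of a given direction, see \cite{PR}. Plakhov conjectured that the invisible rays of any body have measure zero \cite{Pl}. The system of Theorem \ref{thm:imaging} shows that this also fails for nearby norms.

\begin{theorem}\label{thm:invisible}
Let $N_0,k,\epsilon$ be as in Theorem \ref{thm:periodic}. There are a regular norm $N$ with $\|N-N_0\|_{C^k(S^{n-1})}<\epsilon$, and a finite disjoint union of smooth compact domains that is invisible for a nonempty open set of rays.
\end{theorem}

\begin{proof}
The system of Theorem \ref{thm:imaging} translates rays by $w=Q-P$, where $w\cdot e>0$. Let $b\ne e$ be a unit vector so close to $e$ that it lies in $\mathcal C$ and outside the support of $\Phi$. A periscope with momenta $e,b,e$ and middle length $\ell$ then obeys the Euclidean law, and it translates rays by $\ell(b-e)$. Here
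\[
b-e=\bigl(\xi,\ -\tfrac12|\xi|^2+O(|\xi|^4)\bigr),
\]
and $\xi\ne0$ is an arbitrary small vector.

One such periscope, with $|\xi|$ small enough, cancels the horizontal part of $w$, if there is one, and leaves a positive vertical part. Two more, with opposite values of $\xi$ and equal lengths, cancel that vertical part. The concatenation leaves every ray near the axis on its original line.

The height $X_n$ still increases strictly along the axis, including the half lines that prolong its first and last sides. So we can enclose the mirrors in small sets $O_i$ as in the proof of Theorem \ref{thm:periodic}, and their union is the required body.
\end{proof}

\end{document}
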